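\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[One-sided Wasserstein stability for the Landau equation]{One-sided Wasserstein stability, regularity of H-solutions and optimal decay for the Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Known Wasserstein stability estimates for the homogeneous Landau equation with Coulomb potential need both solutions to lie in $L^1_tL^\infty_v$, and they give H\"older dependence on the data. For all soft potentials, Coulomb included, we prove a Lipschitz estimate in which one of the two solutions may be an arbitrary H-solution. In the Coulomb case we deduce that every H-solution with sufficiently many moments is smooth for positive times, and that H-solutions are unique for data in a weighted version of the critical space $L^{3/2}$.

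For Maxwellian molecules, we show that the relative $L^2$ norm decreases from the initial time for all data, and we obtain its optimal decay rate.
\end{abstract}

\keywords{Landau equation, Coulomb potential, H-solutions, weak-strong stability, weak optimal transport, relative $L^2$ norm.}

\maketitle

\section{Introduction}

This paper concerns the space-homogeneous Landau equation
\begin{equation}\label{L}
\partial_tf=q(f):=\dv\big(A[f]\nabla f-b[f]f\big),\qquad A[f]=a*f,\quad b[f]=b*f,
\end{equation}
where $a(z)=|z|^{\gamma}(|z|^2\Id-z\otimes z)$ and $b(z)=\dv a(z)=-(d-1)|z|^\gamma z$. Except in Theorem \ref{thm:L2}, we take $d=3$ and $-3\le\gamma<0$. The Coulomb case is $\gamma=-3$. Guillen and Silvestre \cite{GS} proved that smooth solutions do not blow up, and global smooth solutions have since been constructed from rough data \cite{GGL,DGGL,Ji,HJL}. These constructions produce one smooth solution. They do not exclude other, singular, solutions in the class of H-solutions of Villani \cite{V1}. The regularity and the uniqueness of H-solutions are recorded as open in \cite{GGL}; see also the discussion in \cite{Tab}.

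We approach these questions through the squared Wasserstein distance $\T=W_2^2$. Caja-Lopez, Delgadino, Gualdani and Taskovic \cite[Theorem 3]{CDGT}, recovering estimates of \cite{FG,F}, bound $\T(f_t,g_t)$ for $\gamma>-3$ when both solutions are in $L^1_tL^p_v$ with $p>3/(3+\gamma)$. For $\gamma=-3$, short times and close data, they obtain
\begin{equation}\label{old}
\T(f_t,g_t)\le\T(f_{in},g_{in})^{e^{-\beta(t)}},\qquad \beta(t)=C\int_0^t\max\big(\|f_s\|_{L^\infty}+\|g_s\|_{L^\infty},1\big)\,ds.
\end{equation}
Our main goal is to remove from \eqref{old} both the norm of $g$ and the loss in the exponent.

We first fix the notions of solution. Write $\jb v=(1+|v|^2)^{1/2}$, $\mathcal H(g)=\int g\log g$, and
\begin{align*}
\V(g)&=\iint|v-w|^{\gamma+2}g(v)g(w)\,dv\,dw,\\
\jb{q(g),\phi}&=\iint\Big[a(v-w):D^2\phi(v)+b(v-w)\cdot\big(\nabla\phi(v)-\nabla\phi(w)\big)\Big]g(v)g(w)\,dv\,dw.
\end{align*}
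A \emph{weak solution} on $[0,T]$ is a curve of probability densities with bounded second moment such that $\V(g)\in L^1(0,T)$ and $\int\phi\,(g_t-g_{in})=\int_0^t\jb{q(g_s),\phi}\,ds$ for all $t$ and all $\phi\in C_c^2$. By truncation and mollification, this identity holds for every $\phi$ with Lipschitz gradient. In particular the energy is conserved and the curve is $W_2$-continuous.

A weak solution $f$ is \emph{regular} if $f_t\in C^1$ for $t>0$ and $\|f_t\|_{L^\infty}+\int\jb v^{2(\gamma+2)_+}|\nabla\sqrt{f_t}|^2$ is locally bounded on $(0,T]$. This assumption is only used qualitatively.

An \emph{H-solution} is a weak solution with $\mathcal H(g_t)+\int_0^tD(g_s)\,ds\le\mathcal H(g_{in})<\infty$ for all $t$, where $D$ is the entropy production. The solutions defined in \cite{V1} are of this kind by \cite{D}. They exist for all data of finite energy and entropy.

Our estimate involves the quantities
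\[
N(f)=\sup_{v}\int\frac{\jb w^6f(w)}{|v-w|^2}\,dw,\qquad J(g)=1+\sup_v\,\jb v^{-3}\int\frac{g(w)}{|v-w|^2}\,dw,
\]
\[
\Lambda(f)=\big\||\cdot|^\gamma*f\big\|_{L^\infty}\ \text{ if }\gamma>-3,\qquad \Lambda(f)=\|\nabla b[f]\|_{L^\infty}\ \text{ if }\gamma=-3.
\]

\begin{theorem}\label{thm:stab}
Let $f$ be a regular solution and $g$ a weak solution of \eqref{L} on $[0,T]$. Then
\begin{equation}\label{main}
\T(f_t,g_t)\le2\,\T(f_s,g_s)\exp\Big(C\int_s^t\kappa(\tau)\,d\tau\Big),\qquad0\le s\le t\le T,
\end{equation}
whenever the integral is finite, with $\kappa$ and $C$ as follows.

$(i)$ If $-2\le\gamma<0$, then $\kappa=\Lambda(f)$ and $C$ depends only on $\gamma$.

$(ii)$ If $-3\le\gamma<-2$ and $\sup_t\mathcal H(f_t)<\infty$, then $\kappa=\Lambda(f)+N(f)^2+N(f)J(g)$, and $C$ depends only on $\gamma$ and on upper bounds for the energy and the entropy of $f$.
\end{theorem}

\textbf{Remark.} The rate is linear in $J(g)$, and $J(g)$ is integrable in time for every H-solution. Indeed, Hardy's inequality with a cutoff on unit balls gives
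\begin{equation}\label{hardy}
J(F)\le C\Big(1+\int\jb v^{-3}|\nabla\sqrt F|^2\,dv\Big)\qquad\text{if }F\ge0,\ \int F\le1,
\end{equation}
and Desvillettes \cite{D} proved that, for $-3\le\gamma<-2$,
\begin{equation}\label{desv}
\int\jb v^{-3}|\nabla\sqrt g|^2\,dv\le C\,(1+D(g)),
\end{equation}
with $C$ depending only on $\gamma$ and on bounds for the energy and the entropy of $g$.

For $\gamma>-3$ and $p>3/(3+\gamma)$ we have $\Lambda(f)\le C\|f\|_{L^p}^{|\gamma|p/(3p-3)}$. So, up to the factor $2$, part $(i)$ is the estimate of \cite{CDGT} with the norm of $g$ deleted. Part $(ii)$ asks more of $f$ than \cite{CDGT} does, and asks of $g$ only what the entropy provides. The closest one-sided Wasserstein estimate is due to Fournier and Hauray \cite{FH}. It already covers $-1<\gamma<0$, even for measure solutions $g$. For $-2<\gamma\le-1$ it retains an integrability assumption on $g$, and it does not reach $\gamma\le-2$.

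Our second result applies Theorem \ref{thm:stab} to the Coulomb case. All its hypotheses are on the initial data.

\begin{theorem}\label{thm:H}
Let $\gamma=-3$ and $T>0$. Let $f_{in}$ be a probability density with finite entropy and $\int\jb v^{21}f_{in}<\infty$.

$(i)$ Every H-solution with datum $f_{in}$ is a classical solution for $t>0$, is $C^\infty$ in $v$, and is bounded on $[s,T]\times\R^3$ for each $s>0$.

$(ii)$ If $\jb v^9f_{in}\in L^{3/2}$, there is exactly one H-solution $f$ with datum $f_{in}$.

$(iii)$ If $f_{in}\in L^\infty$, then $(ii)$ applies, and every H-solution $g$, with any datum of finite energy and entropy, satisfies
\[
\T(f_t,g_t)\le C\,\T(f_{in},g_{in}),\qquad0\le t\le T.
\]
Here $C$ depends only on $T$, on $f_{in}$, and on upper bounds for the energy and the entropy of $g_{in}$.
\end{theorem}

The uniqueness theorems of \cite{F,CG,ABDL,GGL}, and those at or near the critical scaling \cite{HJL,GSun}, compare two solutions that both have additional integrability. Uniqueness among all H-solutions was obtained by Tabary \cite{Tab} through a relative entropy estimate. His data lie between two multiples of the same Maxwellian and satisfy $\log f_{in}\in C^{2+\delta}_{loc}$ with polynomial bounds. Part $(ii)$ requires no smoothness and no lower bound. Part $(i)$ may be compared with the partial regularity theorem of \cite{GGIV} for the smaller class of suitable solutions.

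\textbf{Remark.} We do not prove uniqueness for every datum of finite energy and entropy, but $(iii)$ gives it for generic data. The set $\mathcal X$ of densities with finite energy and $\mathcal H\le H_0$ is complete for $W_2$. Bounded, compactly supported densities are dense in $\mathcal X$: dilate slightly to lower the entropy, then truncate and normalize. By $(iii)$, these densities are interior points of the set of data whose H-solutions stay within distance $1/n$ of each other on $[0,T]$. By Baire's theorem, the H-solution is unique for a dense $G_\delta$ set of data in $\mathcal X$.

The last result is about Maxwellian molecules. Let $m=(2\pi)^{-d/2}e^{-|v|^2/2}$ and $E(t)=\int(f_t/m-1)^2m\,dv$. Theorem 1 of \cite{CDGT} states that $E(t)\le c_0e^{-2(d-1)t}E(0)$, and that $E$ decreases after a waiting time that depends on the anisotropy of the data. We remove the waiting time and multiply the rate by four.

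\begin{theorem}\label{thm:L2}
Let $\gamma=0$, $d\ge2$, $\int(1,v,|v|^2)f_{in}=(1,0,d)$ and $E(0)<\infty$. Then
\[
E(t)\le E(s)\exp\Big(-8(d-1)\int_s^t(1-e^{-4d\tau})\,d\tau\Big),\qquad0\le s\le t.
\]
In particular $E$ is non-increasing on $[0,\infty)$ and $E(t)\le e^2e^{-8(d-1)t}E(0)$. The rate $8(d-1)$ is optimal.
\end{theorem}

\textbf{Organization of the paper.} Section \ref{sec:cost} introduces a transport cost comparable to $\T$ and differentiates it along the flow. Theorem \ref{thm:stab} is proved in Section \ref{sec:stab} and Theorem \ref{thm:H} in Section \ref{sec:H}. Section \ref{sec:L2}, which is independent of the others, proves Theorem \ref{thm:L2}.

\section{A transport cost with regular potentials}\label{sec:cost}

Where $g$ concentrates, the Hessian of the Kantorovich potential from $g$ to $f$ is large, which makes this potential a poor test function. We use instead a cost whose potential has bounded Hessian. For probability densities $f,g$ with finite second moment, set
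\[
\Z(f,g)=\inf\Big\{\tfrac12\E|X-Y|^2+\tfrac12\E|\bar X-Y|^2:\ X\sim f,\ Y\sim g\Big\},\qquad\bar X:=\E[X\,|\,Y].
\]
By Jensen's inequality,
\begin{equation}\label{equiv}
\tfrac12\T\le\Z\le\T.
\end{equation}
This is a weak transport cost in the sense of \cite{GRST,ABC}. Parts (a) and (b) of the next lemma are a variant of the structure theorem of Gozlan and Juillet \cite{GJ}. Parts (c) and (d) will show that diffusion decreases $\Z$ at a rate that controls the probability of $\{X\ne\bar X\}$.

\begin{lemma}\label{lem:structure}
There are an optimal pair $(X,Y)$ and a lower semicontinuous convex function $\chi$ with the following properties. Put $\Psi=\chi+\frac14|\cdot|^2$, $\psi=\Psi^*$, $\phi=\frac12|\cdot|^2-\psi$ and $M=D^2\phi(Y)$. Then $0\le D^2\psi\le2\,\Id$, so that $|M|\le1$ in operator norm, and:

\textup{(a)} $\nabla\psi(Y)=\bar X$ and $\nabla\Psi(X)=Y+\frac12(X-\bar X)$ almost surely.

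\textup{(b)} $\Z(f,g)-\Z(f,\tilde g)\le2\int\phi\,(g-\tilde g)$ for every probability density $\tilde g$ with finite second moment.

\textup{(c)} $|M|=1$ almost surely on $\{X\ne\bar X\}$.

\textup{(d)} For square integrable vectors $s=s(X)$ and $s'=s'(Y)$, and with $D^2\Psi$ the Alexandrov Hessian,
\[
\E\big[s\cdot(\Id-D^2\Psi(X))s+s'\cdot Ms'\big]\le\E\big[2|s-s'|^2-\tfrac13|Ms'|^2\big].
\]
\end{lemma}

\begin{proof}
We have $\E|\bar X-Y|^2=\sup_{\zeta\in C_c}\E[2\zeta(Y)\cdot(X-Y)-|\zeta(Y)|^2]$. The cost is thus lower semicontinuous on the compact set of couplings, and a minimizer $\pi$ exists. Write $\bar X=\bar x(Y)$ and $p(y)=y-\frac12\bar x(y)$.

The conditional mean is an affine function of the coupling. Differentiating the cost along $(1-\varepsilon)\pi+\varepsilon\pi'$ therefore gives $\int x\cdot p(y)\,d(\pi'-\pi)\le0$ for every coupling $\pi'$. By gluing, every coupling of $f$ and $p_\#g$ comes from some $\pi'$. Hence $(X,p(Y))$ is optimal for the quadratic cost. Brenier's theorem gives a convex $\chi\in L^1(f)$ with $p(Y)=\nabla\chi(X)$. The bounds on $D^2\psi$ follow from the strong convexity of $\Psi$.

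The closed convex set $\partial\chi^*(p(Y))$ contains $X$ and depends only on $Y$. So it contains $\bar X$, and also $X^r=\bar X+r(X-\bar X)$ for $0\le r\le1$. This means $p(Y)+\frac12X^r\in\partial\Psi(X^r)$, that is,
\[
\nabla\psi\big(Y+\tfrac r2(X-\bar X)\big)=\bar X+r(X-\bar X).
\]
The values $r=0,1$ give (a). Since $Y$ has a density, we may differentiate at $r=0$. We get $M(X-\bar X)=-(X-\bar X)$, which gives (c).

For any $X'\sim f$ and $Y'\sim\tilde g$, the inequalities of Young and Jensen bound the cost from below:
\[
\E\big[\tfrac12|X'|^2+\tfrac12|\bar X'|^2+|Y'|^2-2\bar X'\cdot Y'\big]\ge\E\big[\tfrac12|X'|^2-2\chi(X')+2\phi(Y')\big].
\]
Equality holds for $(X,Y)$, by (a) and because $\chi$ is affine on $\partial\chi^*(p(Y))$. This proves (b).

For (d) we may assume $\E[s\cdot D^2\Psi(X)s]<\infty$. Condition on $Y=y$. For $g$-almost every $y$, the function $\psi$ has a second order expansion at $y$, and $X$ is concentrated on points where $\Psi$ has one and $\nabla\chi=p(y)$. The mean of a finite-dimensional random vector lies in the convex hull of any set that carries its law. So the conditional mean $(\bar x,\bar s,\omega)$ of $(X,s,s\cdot D^2\Psi(X)s)$ is a finite convex combination, with weights $\lambda_i$, of the values of this vector at such points $x_i$. With $s_i=s(x_i)$ we have
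\[
\chi(\bar x)=\sum\lambda_i\chi(x_i),\qquad\chi(\bar x+\tau\bar s)\le\sum\lambda_i\chi(x_i+\tau s_i),\qquad|\bar s|^2\le\sum\lambda_i|s_i|^2.
\]
It follows that $\Psi(\bar x+\tau\bar s)\le\Psi(\bar x)+\tau y\cdot\bar s+\frac{\tau^2}2\omega+o(\tau^2)$. Insert this in Young's inequality
\[
\Psi(\bar x+\tau\bar s)+\psi(y+\tau e)\ge(\bar x+\tau\bar s)\cdot(y+\tau e).
\]
The terms of order $0$ and $1$ cancel, and we obtain $\omega\ge2\bar s\cdot e-e\cdot(\Id-M)e$ for all $e\in\R^3$. Choose $e=s'+w$ with $w=\frac13Ms'$. The left side of (d) is then at most
\[
\E\big[|s-s'-w|^2-2w\cdot Ms'-w\cdot Mw\big]\le\E\big[2|s-s'|^2+3|w|^2-2w\cdot Ms'\big],
\]
which is the right side of (d).
\end{proof}

Applying (b) at times $s$ and $t$, we see that every weak solution $g$ satisfies
\begin{equation}\label{AC}
|\Z(\rho,g_t)-\Z(\rho,g_s)|\le C\int_s^t\V(g_\tau)\,d\tau
\end{equation}
for any density $\rho$ with finite second moment.

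From now on $(X_*,Y_*)$ is an independent copy of $(X,Y)$, a star denotes evaluation at this copy, and
\[
z=X-X_*,\qquad z'=Y-Y_*,\qquad\delta=|X-Y|,\qquad\ell=|X-\bar X|,\qquad\xi=\nabla\phi.
\]
The field $\xi$ is $1$-Lipschitz and $\xi(Y)=Y-\bar X$. Hence $\E\ell^2+\E|\xi(Y)|^2=\E\delta^2\le2\Z$.

\begin{proposition}\label{prop:derivative}
Let $f$ be a regular solution and $g$ a weak solution. Then $\Z=\Z(f_t,g_t)$ is locally absolutely continuous on $(0,T)$, and for almost every $t$
\[
\frac12\frac{d\Z}{dt}\le I_1+I_2+C\Lambda(f)\Z,
\]
where
\[
I_1=\E\big[a(z):(\Id-D^2\Psi(X))+a(z'):M\big],\qquad I_2=\E\big[(b(z')-b(z))\cdot(\xi(Y)-\xi(Y_*))\big].
\]
\end{proposition}

\begin{proof}
We have $\partial_tf+\dv(fu)=0$ with $u=b[f]-A[f]\nabla\log f$. Since $f$ is regular, $\|u_t\|_{L^2(f_t)}$ is locally bounded, so $f$ is locally Lipschitz in $W_2$ \cite[Theorem 8.3.1]{AGS}. By gluing and the triangle inequality, $\sqrt\Z$ is $1$-Lipschitz for $W_2$ in its first argument. Together with \eqref{AC}, this allows us to use \cite[Lemma 4.3.4]{AGS}. That lemma gives the absolute continuity and, for almost every $t$,
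\[
\frac{d\Z}{dt}\le\limsup_{\tau\downarrow0}\frac{\Z(f_t,g_t)-\Z(f_t,g_{t-\tau})}\tau+\limsup_{\tau\downarrow0}\frac{\Z(f_{t+\tau},g_t)-\Z(f_t,g_t)}\tau.
\]
Let $t$ be a Lebesgue point of the $L^1(\R^6)$-valued map $t\mapsto|v-w|^{\gamma+2}g_t(v)g_t(w)$. By Lemma \ref{lem:structure}(b), the first term is at most
\[
2\jb{q(g_t),\phi}=2\,\E\big[a(z'):M+b(z')\cdot(\xi(Y)-\xi(Y_*))\big].
\]

Let $\hat u$ be the projection of $u_t$ onto the closure of gradients in $L^2(f_t)$. For almost every $t$, the law of $X+\tau\hat u(X)$ is at distance $o(\tau)$ from $f_{t+\tau}$ \cite[Proposition 8.4.6]{AGS}. We couple this variable with $Y$ and find that the second term is at most
\[
\E\big[(X+\bar X-2Y)\cdot\hat u(X)\big]=2\int(x-\nabla\Psi)\cdot\hat u\,f=2\int(x-\nabla\Psi)\cdot u\,f.
\]
The last equality holds because optimal displacements lie in the closure of gradients \cite[Proposition 8.5.2]{AGS}.

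Now $uf=2b[f]f-\dv\Sigma$, where $\Sigma=A[f]f\ge0$ is continuous and integrable, and $f^{-1}\dv\Sigma\in L^2(f)$. Let $\Psi_\varepsilon$ be the Moreau envelopes of $\Psi$. Their gradients are Lipschitz and converge to $\nabla\Psi$ in $L^2(f)$, since $|\nabla\Psi_\varepsilon|\le|\nabla\Psi|$. In the interior of the domain of $\Psi$, their Hessians converge weakly to the distributional Hessian of $\Psi$, whose singular part is nonnegative. Therefore
\[
-\int\nabla\Psi\cdot\dv\Sigma=\lim_{\varepsilon\to0}\int\Sigma:D^2\Psi_\varepsilon\ge\int\Sigma:D^2\Psi.
\]
Since $X-\nabla\Psi(X)=-\xi(Y)+\frac12(X-\bar X)$, we conclude that
\[
\int(x-\nabla\Psi)\cdot u\,f\le\E\big[a(z):(\Id-D^2\Psi(X))-2b[f](X)\cdot\xi(Y)+b[f](X)\cdot(X-\bar X)\big].
\]
As $b$ is odd, the middle term equals $-\E[b(z)\cdot(\xi(Y)-\xi(Y_*))]$. In the last term we may subtract $b[f](Y)$ from $b[f](X)$, because $\E[X-\bar X\,|\,Y]=0$. This term is then at most $2\|\nabla b[f]\|_{L^\infty}\Z\le C\Lambda(f)\Z$.
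\end{proof}

\section{Proof of Theorem \ref{thm:stab}}\label{sec:stab}

We fix a time at which $\V(g)<\infty$, and write $\Lambda=\Lambda(f)$, $N=N(f)$, $J=J(g)$. The singularity of the kernel matters when two particles of $g$ are much closer than their partners in $f$. We therefore define
\[
\mathcal C=\{|z'|<|z|/4\},\qquad R=\E\big[|z'|^{\gamma+2}\one_{\mathcal C}\big].
\]
If $k$ is smooth away from $0$ and homogeneous of degree $\beta\le1$, then
\begin{equation}\label{hom}
|k(z')-k(z)|\le C|z|^{\beta-1}(\delta+\delta_*)+C|z'|^\beta\one_{\mathcal C}.
\end{equation}
Indeed, $|z-z'|\le\delta+\delta_*$. If $|z-z'|\le|z|/2$, we use the mean value theorem. Otherwise $|z|,|z'|\le3|z-z'|$, and we bound $k(z)$ and $k(z')$ separately.

For $\gamma<-2$ we also need
\[
\D=\E\big[\jb X^\gamma|M|^2\big],\qquad S=\E\big[|M|\,|z|^{\gamma+1}(\delta+\delta_*)\big].
\]
Taking $v=0$ in the definition of $N$ shows that $1\le\int\jb w^4f\le N$. Also, for $\gamma<-2$, we have $|v-w|^{\gamma+1}\le C\jb v^{\gamma+1}\jb w^2(1+|v-w|^{-2})$. Hence
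\begin{equation}\label{pot}
\int|v-w|^{\gamma+1}\jb wf(w)\,dw\le CN\jb v^{\gamma+1}.
\end{equation}

The next lemma is the main estimate. It controls the errors by the dissipation $\D$.

\begin{lemma}\label{lem:RS}
If $-3\le\gamma<-2$, then $S\le CN\sqrt{\D\Z}$ and $R\le C\sqrt{NJ\D\Z}+C\sqrt J\,\Z$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz and \eqref{pot},
\[
S^2\le\E\big[|M|^2\jb X^{-1}|z|^{\gamma+1}\big]\;\E\big[\jb X|z|^{\gamma+1}(\delta+\delta_*)^2\big]\le CN\D\cdot CN\Z.
\]

Since $\nabla\psi$ is $2$-Lipschitz, Lemma \ref{lem:structure}(a) gives $|z|\le2|z'|+\ell+\ell_*$. On $\mathcal C$ this forces $|z|<4\max(\ell,\ell_*)$. By symmetry,
\[
R\le2\,\E\big[|z'|^{\gamma+2}\one_{\{|z|<4\ell\}}\big].
\]
We apply Cauchy--Schwarz in the starred variables and use $|z'|^{2\gamma+4}\le1+|z'|^{-2}$. This gives
\[
R\le C\sqrt J\;\E\big[\jb Y^{3/2}\mu^{1/2}\big],\qquad\mu:=\int_{|w-X|<4\ell}f(w)\,dw.
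\]
Suppose first that $\delta+\ell\le\jb X/8$. Then $\jb Y\le2\jb X$, and $\jb w\ge\jb X/2$ on the ball, so $\mu\le CN\ell^2\jb X^{-6}$. By Lemma \ref{lem:structure}(c) we have $\ell=\ell|M|$. Therefore
\[
\jb Y^{3/2}\mu^{1/2}\le C\sqrt N\,\ell\,|M|\jb X^{\gamma/2}.
\]
In the opposite case $\jb Y\le9(\delta+\ell)$, and so $\jb Y^{3/2}\mu^{1/2}\le\jb Y^2\le81(\delta+\ell)^2$. We take expectations and use Cauchy--Schwarz once more.
\end{proof}

\begin{lemma}\label{lem:drift}
If $\gamma>-3$, then $I_2\le C(\Lambda\Z+R)$. If $\gamma=-3$, then $I_2\le C(\Lambda\Z+R+S)$.
\end{lemma}

\begin{proof}
Let $\gamma>-3$. By \eqref{hom} and $|\xi(Y)-\xi(Y_*)|\le|z'|$,
\[
I_2\le C\,\E\big[|z|^\gamma\big(\delta^2+\delta_*^2+|\xi(Y)|^2+|\xi(Y_*)|^2\big)\big]+CR\le C(\Lambda\Z+R).
\]

Let $\gamma=-3$. Then $\dv b[f]=-8\pi f$, so $\|f\|_{L^\infty}\le C\Lambda$. Set $h=g-f$ and $U=|\cdot|^{-1}*h$, so that $b[h]=2\nabla U$, and define
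\[
\|h\|_*^2=\iint\frac{h(v)h(w)}{|v-w|}=\frac1{4\pi}\int|\nabla U|^2,\qquad\mathcal B(h)=\iint b(v-w)\cdot(\xi(v)-\xi(w))\,h(v)h(w).
\]

\textit{Step 1.} We reduce $I_2$ to $\|h\|_*^2$. Replacing $b[f](X)$ by $b[f](Y)$ and expanding $g=f+h$, we find
\[
I_2\le\mathcal B(g)-2\int b[f]\cdot\xi\,g+C\Lambda\Z=\mathcal B(h)+4\int\nabla U\cdot\xi\,f+C\Lambda\Z.
\]
As in the modulated energy method \cite{Ser}, integration by parts gives
\[
\mathcal B(h)=\frac1\pi\int D\xi:\Big(\nabla U\otimes\nabla U-\tfrac12|\nabla U|^2\Id\Big)\le C\|h\|_*^2
\]
for $h\in C_c^\infty$. The inequality extends to our $h$ by truncation and mollification, since the kernel of $\mathcal B$ is bounded by $2/|v-w|$ and $\V(|h|)<\infty$. Moreover $\int|\xi|^2f^2\le\|f\|_{L^\infty}\E(|\xi(Y)|+\delta)^2\le C\Lambda\Z$. Thus $I_2\le C\|h\|_*^2+C\Lambda\Z$.

\textit{Step 2.} Write $h=h_0+h_1$, where $h_0$ is the difference of the laws of $Y$ and $X$ restricted to the event $\{\ell=0\}$. For $h_0$ we follow Loeper \cite{Loe}. On $\{\ell=0\}$ we have $Y=\nabla\Psi(X)$. For $0\le r\le1$, the map $(1-r)x+r\nabla\Psi(x)$ multiplies distances by at least $1/2$. So the law of $X_r=(1-r)X+rY$, restricted to this event, has density at most $8\|f\|_{L^\infty}$. For $\varphi\in C_c^\infty$ we get
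\[
\int\varphi\,h_0=\int_0^1\E\big[\one_{\{\ell=0\}}\nabla\varphi(X_r)\cdot(Y-X)\big]dr\le C\sqrt{\Lambda\Z}\,\|\nabla\varphi\|_{L^2}.
\]
Hence $\|h_0\|_*^2\le C\Lambda\Z$. For $h_1$ we write
\[
\|h_1\|_*^2=\E\Big[\one_{\{\ell>0,\,\ell_*>0\}}\Big\{\Big(\frac1{|z'|}-\frac1{|z|}\Big)+\Big(\frac1{|z|}-\frac1{|Y-X_*|}\Big)+\Big(\frac1{|z|}-\frac1{|X-Y_*|}\Big)\Big\}\Big].
\]
The first difference is bounded by \eqref{hom}. By convexity of $r\mapsto1/r$, the other two are at most $\delta|z|^{-2}$ and $\delta_*|z|^{-2}$. Since $\one_{\{\ell>0\}}\le|M|$, we obtain $\|h_1\|_*^2\le C(R+S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Let first $\gamma\ge-2$. On $\mathcal C$ we have $|z'|^{\gamma+2}\le|z|^{\gamma+2}\le C|z|^\gamma(\delta+\delta_*)^2$, so $R\le C\Lambda\Z$. Write $a=\sum_k\sigma_k\otimes\sigma_k$ with $\sigma_k(z)=|z|^{\gamma/2}e_k\times z$. We apply Lemma \ref{lem:structure}(d), conditionally on $(X_*,Y_*)$, with $s=\sigma_k(z)$ and $s'=\sigma_k(z')$. With \eqref{hom} this gives
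\[
I_1\le2\sum_k\E|\sigma_k(z)-\sigma_k(z')|^2\le C(\Lambda\Z+R).
\]
Proposition \ref{prop:derivative} and Lemma \ref{lem:drift} now yield $d\Z/dt\le C\Lambda\Z$.

Let next $\gamma<-2$. We use the standard lower bound
\begin{equation}\label{ell}
A[f](v)\ge c_0\jb v^\gamma\,\Id,
\end{equation}
where $c_0>0$ depends only on bounds for the mass, the energy and the entropy \cite{Sil}. By \eqref{pot}, $|\nabla A[f]|\le CN\jb v^{\gamma+1}$. So $\sigma=A[f]^{1/2}$ satisfies $|\nabla\sigma|\le CN\jb v^{1+\gamma/2}\le CN$. We split
\begin{align*}
I_1={}&\E\big[A[f](X):(\Id-D^2\Psi(X))+A[f](Y):M\big]\\
&+\E\big[(A[f](X)-A[f](Y)):M\big]+\E\big[(a(z')-a(z)):M\big].
\end{align*}
Let $\|\cdot\|$ be the Hilbert--Schmidt norm. Lemma \ref{lem:structure}(d), applied to the columns of $\sigma(X)$ and $\sigma(Y)$, bounds the first term by $CN^2\Z-\frac13\E\|M\sigma(Y)\|^2$. Expanding $\sigma(X)$ around $\sigma(Y)$ bounds the second by $CN^2\Z+\frac16\E\|M\sigma(Y)\|^2$. The third is at most $C(R+S)$ by \eqref{hom}. Finally, \eqref{ell} gives $\|M\sigma(Y)\|^2\ge\frac{c_0}2\jb X^\gamma|M|^2-CN^2\delta^2$.

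We combine these bounds with Proposition \ref{prop:derivative} and Lemmas \ref{lem:RS} and \ref{lem:drift}, and recall that $N,J\ge1$:
\[
\frac12\frac{d\Z}{dt}\le-\frac{c_0}{12}\D+C\big(N+\sqrt{NJ}\big)\sqrt{\D\Z}+C\big(\Lambda+N^2+\sqrt J\big)\Z\le C\big(\Lambda+N^2+NJ\big)\Z.
\]
In both cases Gr\"onwall's lemma and \eqref{equiv} give \eqref{main} for $0<s\le t<T$. The endpoints follow from continuity in $W_2$.
\end{proof}

\section{Regularity and uniqueness of H-solutions}\label{sec:H}

In this section $\gamma=-3$. Our comparison solutions come from the following result of He, Ji and Luo. It is \cite[Theorems 1.1 and 1.2]{HJL} with $l=9$, $\mathsf s=0$ and $\mathsf r=-\frac12$.

\begin{proposition}[\cite{HJL}]\label{prop:HJL}
Let $\rho$ be a probability density with finite entropy, $\jb v^{19}\rho\in L^1$ and $\jb v^9\rho\in H^{-1/2}$. Then \eqref{L} has a global solution $f\ge0$ with datum $\rho$ and with bounded mass, energy and entropy, such that $\jb v^9f\in C([0,\infty);H^{-1/2})$. For all $n\ge0$ and $T>0$ there is a constant $C$ such that
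\[
\big\|\jb v^{(33-6n)/4}f_t\big\|_{H^n}\le C\,t^{-(2n+1)/4},\qquad0<t\le T.
\]
\end{proposition}

Recall that $L^{3/2}\subset H^{-1/2}$. For these solutions the rate $\kappa$ need not be integrable at $t=0$, so we argue as in Nagumo's uniqueness criterion.

\begin{lemma}\label{lem:nagumo}
Let $\rho$ and $f$ be as in Proposition \ref{prop:HJL}. Let $g$ be a weak solution with datum $\rho$ such that $\int_0^tJ(g_s)\,ds\le C\sqrt t$ on $[0,T]$. Then $g=f$ on $[0,T]$.
\end{lemma}

\begin{proof}
The functions $F_t=\jb v^6f_t$, $0\le t\le T$, form a compact subset of $H^{-1/2}$, and $\|F_t\|_{H^1}\le Ct^{-3/4}$. Given $\varepsilon>0$, choose a frequency cutoff above which every $F_t$ has $H^{-1/2}$ norm at most $\varepsilon$. Interpolation gives $\|F_t\|_{L^2}\le C_\varepsilon+C\varepsilon^{2/3}t^{-1/4}$. Hence $\|F_t\|_{L^2}=o(t^{-1/4})$ as $t\to0$, and
\[
N(f_t)\le C\|F_t\|_{L^2}^{1/2}\|F_t\|_{L^6}^{1/2}=o(t^{-1/2}),\qquad\Lambda(f_t)\le C\|\hat f_t\|_{L^1}\le C\|f_t\|_{L^2}^{5/8}\|f_t\|_{H^4}^{3/8}=o(t^{-1}).
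\]
Both quantities are bounded for $t$ away from $0$.

We have $J(f)\le1+N(f)$, and Cauchy--Schwarz gives $\V\le C\sqrt J$ for densities of bounded energy. So $\int_0^s(\V(f)+\V(g))\le C\sqrt s$, and $f$ is a weak solution. It is also regular. Indeed $f\ge0$ implies $|\nabla f(v)|^2\le Cf(v)\|f\|_{C^2(B_1(v))}$, so that $\int|\nabla\sqrt f|^2\le C\|\jb v^2f\|_{H^4}$.

By \eqref{AC} and \eqref{equiv}, $\T(\rho,f_s)+\T(\rho,g_s)\le C\sqrt s$, and so $\T(f_s,g_s)\le C\sqrt s$. The bounds above also show that $\int_s^{2s}\kappa\to0$ as $s\to0$. Summing over dyadic intervals gives $\int_s^T\kappa=o(|\log s|)$. Theorem \ref{thm:stab} now yields $\T(f_t,g_t)\le Cs^{1/2-o(1)}$, and we let $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H}]
\textit{Step 1: regularity.} Let $g$ be an H-solution with datum $f_{in}$. Moments of H-solutions grow at most linearly in time \cite{CDH}, so $\int\jb v^{21}g_t$ is bounded on $[0,T]$. By \eqref{hardy} and \eqref{desv}, $J(g)\in L^1(0,T)$. Almost every $s$ is a Lebesgue point of $J(g)$ and, by \eqref{desv} and Sobolev's inequality, satisfies
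\[
\|\jb v^9g_s\|_{L^{3/2}}\le\|\jb v^{21}g_s\|_{L^1}^{1/2}\,\|\jb v^{-3}g_s\|_{L^3}^{1/2}<\infty.
\]
For such $s$, Lemma \ref{lem:nagumo} applies to $g_{s+\cdot}$. So on $[s,T]$, $g$ is the solution of Proposition \ref{prop:HJL} with datum $g_s$. Since $s$ can be taken arbitrarily small, $(i)$ follows. We also get that $\jb v^2g_t$ is locally bounded in $H^4$ for $t>0$.

\textit{Step 2: truncated entropies.} We use an inequality from \cite{GGIV}, which Step 1 makes available for $g$. For $k>0$ let $\eta_k(r)=(r\log(r/k)-r+k)\one_{\{r>k\}}$. For $t>0$ the set $\{g>k\}$ is bounded, and
\[
\frac d{dt}\int\eta_k(g)=-\int_{g>k}\frac{A[g]\nabla g\cdot\nabla g}g+8\pi\int g\,(g-k)_+.
\]
Restrict the nonnegative integrand of $D(g)$ to $\{g>k\}^2$ and expand the square. This gives
\[
\int_{g>k}\frac{A[g\one_{\{g>k\}}]\nabla g\cdot\nabla g}g\ge8\pi\int(g-k)_+^2.
\]
By the energy and entropy bounds, there is $k_0$ such that $g\one_{\{g\le k\}}$ has mass at least $1/2$ for $k\ge k_0$. Then \eqref{ell} applies to this function, and
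\begin{equation}\label{trunc}
\frac d{dt}\int\eta_k(g)+c\int_{g>k}\jb v^{-3}|\nabla\sqrt g|^2\le8\pi k\int(g-k)_+,\qquad k\ge k_0.
\end{equation}
The function $r\log r-\eta_k(r)$ is convex, so its integral is lower semicontinuous under weak $L^1$ convergence with bounded energy. Since $\mathcal H(g_s)\le\mathcal H(f_{in})$, it follows that for all $k>0$
\begin{equation}\label{trace}
\limsup_{s\to0}\int\eta_k(g_s)\le\int\eta_k(f_{in}).
\end{equation}

\textit{Step 3: uniqueness.} Assume $\jb v^9f_{in}\in L^{3/2}$, and put
\[
G_k(t)=\int\eta_k(g_t)+c\int_0^t\!\!\int_{g>k}\jb v^{-3}|\nabla\sqrt g|^2.
\]
We have $\eta_k(r)\le2k^{-1/2}r^{3/2}$ and $(r-k)_+\le2\eta_{k/2}(r)$. So \eqref{trunc} and \eqref{trace} give
\[
G_k(t)\le Ck^{-1/2}+16\pi k\int_0^tG_{k/2}(s)\,ds.
\]
Let $k_j=2^jk_0$, $t_j=\varepsilon/k_j$ and $u_j=k_j^{1/2}\sup_{t\le t_j}G_{k_j}(t)$. Then $u_0<\infty$ and $u_j\le C+16\sqrt2\,\pi\varepsilon\,u_{j-1}$. For small $\varepsilon$ the sequence $(u_j)$ is therefore bounded.

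Fix $n\ge1$ and $t\le t_n$. We have the pointwise bound
\[
g\le2\min(g,k_1)+2\sum_{j=1}^{n-1}\min\big((g-k_j)_+,k_j\big)+2\big(\sqrt g-\sqrt{k_n}\big)_+^2.
\]
The $j$-th term of the sum has mass at most $Ck_j^{-1/2}$. Since $\||\cdot|^{-2}*F\|_{L^\infty}\le C\|F\|_{L^1}^{1/3}\|F\|_{L^\infty}^{2/3}$, it contributes at most $Ck_j^{1/2}$ to $J(g_t)$. To the last term we apply \eqref{hardy}. Altogether,
\[
\int_0^{t_n}J(g_t)\,dt\le Ct_nk_n^{1/2}+CG_{k_n}(t_n)\le C\sqrt{t_n}.
\]
By Lemma \ref{lem:nagumo}, $g$ is the solution $f$ of Proposition \ref{prop:HJL} with datum $f_{in}$. Since an H-solution exists, this proves $(ii)$.

\textit{Step 4: stability.} Let $f_{in}\in L^\infty$. Then $\jb v^9f_{in}\in L^{3/2}$, so Step 3 applies. Let $k(t)$ solve $k'=8\pi k^2$ with $k(0)=2\|f_{in}\|_{L^\infty}$, and put $y(t)=\int(f_t-k(t))_+$. The diffusion contributes a nonpositive term to $y'$. Hence, for small $t>0$,
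\[
y'\le\int_{f>k}(8\pi kf-k')=8\pi ky.
\]
By \eqref{trace} at the level $\|f_{in}\|_{L^\infty}$, we have $y(0+)=0$. So $y=0$ for small times, and with $(i)$ we see that $f$ is bounded on $[0,T]\times\R^3$.

The moment of order $21$ now bounds $\jb v^6f_t$ in $L^1\cap L^{7/2}$, so $N(f_t)$ is bounded. Splitting the singular integral $\nabla b[f]$ at radii $r<1$ and $1$ gives
\[
\Lambda(f)\le C\big(r\|\nabla f\|_{L^\infty}+(1+|\log r|)\|f\|_{L^\infty}+1\big).
\]
With $r=t^{9/4}$ for small $t$, we get $\Lambda(f_t)\le C(1+|\log t|)$. Finally, for any H-solution $g$, \eqref{hardy} and \eqref{desv} bound $\int_0^TJ(g_t)\,dt$ in terms of $T$ and the energy and entropy of $g_{in}$. Theorem \ref{thm:stab} gives $(iii)$.
\end{proof}

\section{Optimal decay of the relative $L^2$ norm}\label{sec:L2}

Let $\gamma=0$. After a rotation, $\int v\otimes v\,f_t=\Id+\mathrm{diag}(\theta(t))$ with $\theta(t)=e^{-4dt}\theta^{in}$, and \eqref{L} becomes (see \cite{V2} or \cite[Section 2]{CDGT})
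\begin{equation}\label{MM}
\partial_tf=-Lf+(d-1)\dv(\nabla f+vf)-\sum_i\theta_i\,\partial_i^2f.
\end{equation}
Here $-L$ is the Laplace--Beltrami operator in the angular variable. The vector $\theta^{in}$ belongs to the simplex $\Delta=\{\theta:\theta_i\ge-1,\ \sum\theta_i=0\}$.

We use the Hermite structure of \eqref{MM}, as in \cite{MPX}. Norms and scalar products are those of $L^2(m)$. Let $\partial_i^*=v_i-\partial_i$ and $\mathcal N=\sum\partial_i^*\partial_i$. On the space $\mathbb H_n$ of Hermite polynomials of degree $n$ we have $\mathcal N=n$, and $L$ has eigenvalues $l(l+d-2)$ with $l=n,n-2,\dots\ge0$. Define
\[
\mathcal Q_\theta(u)=\jb{(L+(d-1)\mathcal N)u,u}+\sum_i\theta_i\jb{u,\partial_i^2u}.
\]

\begin{lemma}\label{lem:Q}
Let $u$ be a polynomial orthogonal to $1$, $v$ and $|v|^2$. Then $\mathcal Q_0(u)\ge4(d-1)\|u\|^2$, and $\mathcal Q_\theta(u)\ge0$ for all $\theta\in\Delta$.
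\end{lemma}

\begin{proof}
The first claim follows from the eigenvalues, because $(n,l)=(0,0),(1,1),(2,0)$ are excluded. Since $\mathcal Q_\theta$ is affine in $\theta$, it suffices to prove the second at the vertex $\theta=(d-1,-1,\dots,-1)$.

\textit{The case $d\ge3$.} Let $\mathcal N'=\sum_{i\ge2}\partial_i^*\partial_i$. From $|\jb{u,\partial_i^2u}|=|\jb{\partial_i^*u,\partial_iu}|\le\|\partial_iu\|^2+\frac12\|u\|^2$ we get
\[
\mathcal Q_\theta(u)\ge\jb{(L+(d-2)\mathcal N'-(d-1))u,u}.
\]
The operator on the right preserves each $\mathbb H_n$, so we may take $u\in\mathbb H_n$. If $n$ is odd or $n=2$, then $\jb{Lu,u}\ge(d-1)\|u\|^2$ and we are done.

Let $n=2k\ge4$, and let $r$ be the radial unit vector of $\mathbb H_n$. Then $\jb{Lu,u}\ge2d(\|u\|^2-\jb{u,r}^2)$. With $G=(d-2)\mathcal N'+d+1$ we have $\jb{u,r}^2\le\jb{Gu,u}\jb{G^{-1}r,r}$. So it is enough to show that $2d\jb{G^{-1}r,r}\le1$.

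The vector $r$ is a multiple of $(\sum_i\partial_i^{*2})^k1$, and in $p$ variables $\|(\sum_i\partial_i^{*2})^j1\|^2=4^jj!\,(p/2)_j$, where $(x)_j$ is the rising factorial. By the binomial formula, the component of $r$ on $\{\mathcal N'=2j\}$ has squared norm
\[
\binom kj\frac{(\frac12)_{k-j}(\frac{d-1}2)_j}{(\frac d2)_k}.
\]
This is a mixture of binomial laws with $k$ trials, whose parameter has the law $\mathrm{Beta}(\frac{d-1}2,\frac12)$. It increases stochastically with $k$, so $\jb{G^{-1}r,r}$ is largest for $k=2$. Therefore
\[
2d\jb{G^{-1}r,r}\le\frac2{d+2}\Big(\frac3{d+1}+\frac23+\frac{d^2-1}{5d-7}\Big)\le\frac2{d+2}\Big(\frac32+\frac{d-1}2\Big)=1.
\]

\textit{The case $d=2$.} Let $c_\pm=(\partial_1\pm i\partial_2)/\sqrt2$, and let $u_{jk}$ be the coefficients of $u$ in the orthonormal basis $(c_+^*)^j(c_-^*)^k1/\sqrt{j!\,k!}$. In this basis $L+\mathcal N=(j-k)^2+j+k$, and $u_{00}=u_{11}=0$. Since $\partial_1^2-\partial_2^2=c_+^2+c_-^2$, the last term of $\mathcal Q_\theta$ is bounded in absolute value by the sum of the products
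\[
\sqrt{(j+1)(j+2)}\,|u_{jk}||u_{j+2,k}|\le\frac\lambda2(j+1)|u_{jk}|^2+\frac1{2\lambda}(j+2)|u_{j+2,k}|^2
\]
and of the analogous products in the second index. We omit those that contain $u_{00}$ or $u_{11}$.

In the products that contain some $u_{nn}$ with $n\ge2$, we choose $\lambda$ so that the term in $u_{nn}$ carries the factor $2n/(2n+1)$. Elsewhere we take $\lambda=1$. The total coefficient of $|u_{jk}|^2$ is then at most $j+k$ if $j=k$, at most $j+k+2$ if $|j-k|=2$, and at most $j+k+1$ otherwise. In every case it is at most $(j-k)^2+j+k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L2}]
Since $E(0)<\infty$, all moments of $f_{in}$ are finite. They remain finite \cite{V2}, so \eqref{MM} can be tested against polynomials. Let $u$ be the Hermite expansion of $f/m-1$ up to degree $n\ge2$. By the conservation laws it is orthogonal to $1$, $v$ and $|v|^2$. Moreover $\jb{1,\partial_i^2u}=\jb{v_i^2-1,u}=\theta_i$. Testing \eqref{MM} against $u$ and using Lemma \ref{lem:Q}, we get
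\begin{align*}
\frac12\frac d{dt}\|u\|^2=-\mathcal Q_{\theta(t)}(u)-|\theta(t)|^2&\le-e^{-4dt}\mathcal Q_{\theta^{in}}(u)-(1-e^{-4dt})\mathcal Q_0(u)\\
&\le-4(d-1)(1-e^{-4dt})\|u\|^2.
\end{align*}
We integrate from $s$ to $t$ and let $n\to\infty$.

For radial data $\theta=0$, and the component of $f/m$ in $\mathbb H_4$ decays exactly like $e^{-4(d-1)t}$. If this component is nonzero, then $E(t)\ge ce^{-8(d-1)t}$, so the rate cannot be improved.
\end{proof}

\end{document}
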